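\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\comb}{\mathsf{comb}}
\newcommand{\play}{\mathsf{play}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}

\title{Game Semantics and the Price of Backtracking:\\ the Exact Length of the Longest Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the maximal length of an interaction between two visible bounded strategies in Coquand--Hyland--Ong game semantics, as a function of their backtracking levels, their sizes and the depth of the arena. It is twice the number of leaves of an explicit binary tree. For strategies bounded by $k$ whose smaller level is $b$, Aschieri's bound $2_b^{2k\log k}$ is replaced by the true values: $2_b^{\frac k2\log\frac k2+O(\log k)}$ if the levels differ, and $2_b^{k-\frac12\log k+O(1)}$ if they are equal. In the second case a whole exponential disappears once the arena is fixed. We also prove a formula conjectured by Clairambault in 2011, and extend it to all depths.
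\end{abstract}

\section{Introduction}

Two strategies debate. Each may change its mind, but each can look at only a bounded part of the discussion. Such a debate must end \cite{Coquand}. How late can it end? This is the game-semantical form of asking for the cost of cut-elimination or of linear head reduction \cite{Coquand,HO,DHR}. The known answers are towers of exponentials whose last exponent is known only roughly. This paper gives the exact number.

We write $2_0^x=x$ and $2_{j+1}^x=2^{2_j^x}$. Logarithms are in base $2$.

\subsection{Arena Depth and Backtracking Level}

Clairambault \cite{Cconf,Cjour}, adapting a method of Beckmann \cite{Beckmann}, bounded interactions in terms of depth. If chains of pointers have at most $\delta$ edges and the strategies have sizes $n$ and $p$, the longest interaction has length $2_{\delta-2}^{\Theta(n\log p)}$. For $\delta=3$, computer experiments led him to conjecture the exact value $2(p^n-1)/(p-1)$, not counting the initial move. He left open both its proof and its extension to larger depths.

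Aschieri \cite{Aschieri} replaced depth by a finer measure, the backtracking level of Berardi and de'Liguoro \cite{BdL}. His Min-Backtracking Theorem concerns strategies of levels $a$ and $c$ whose views have at most $k$ moves. It bounds their interactions by
$$2_b^{2k\log k},\qquad b=\min(a,c).$$
In an arena of depth $d$ he also obtains $2_{b'}^{4k\log 2k}$, where $b'=\min(a,c,d-2)$. We know of no later improvement of these bounds; see \cite{Coquand26} for a recent discussion of the subject.

\subsection{The Exact Length of the Longest Interaction}

Five parameters are involved: the two levels, the depth, and the two sizes. We collect them in a \emph{type} $\theta=(a,c,d,n,p)$, where $a,c,d$ may be infinite, and write $L(\theta)$ for the length of the longest interaction of that type. Section~\ref{sec-trees} defines a binary tree $B_\theta$ by a short recursion. Our main result, Theorem~\ref{thm-main}, is that whenever the type allows both players to backtrack,
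$$L(\theta)=2\cdot(\text{number of leaves of }B_\theta).$$
One fixed operation on trees corresponds to raising all five parameters by one. Each application of it costs one exponential.

\subsection{Equal Levels Cost Less}

Counting leaves gives the following values in the setting of \cite{Aschieri}, for fixed levels and $k\to\infty$ (Corollary~\ref{cor-k}). Each entry is both an upper and a lower bound.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{levels}&\text{arena}&\text{longest interaction}\\\hline
a\ne c,\ \min(a,c)=b\ge1&\text{arbitrary}&2_b^{\frac k2\log\frac k2+O(\log k)}\\
a=c=b\ge1&\text{arbitrary}&2_b^{k-\frac12\log k+O(1)}\\
a=c=b\ge2&\text{fixed depth }d\ge b+3&2_{b-1}^{\Theta(k^{d-b-1}\log k)}\\
a=c=1&\text{fixed depth }d\ge4&\Theta(k^{d-2})
\end{array}$$
So the minimum of the levels does not tell the whole story. It matters whether the other player has a larger level, although it does not matter by how much. In a fixed arena, the difference is a whole exponential.

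\subsection{Content of the Paper}

Section~\ref{sec-plays} recalls plays and levels, and Section~\ref{sec-trees} defines the trees. Section~\ref{sec-ideas} outlines the proof. The upper bound occupies Sections~\ref{sec-trim} and~\ref{sec-upper}, and the matching plays are built in Section~\ref{sec-lower}. Section~\ref{sec-tower} derives the closed-form estimates and Clairambault's formula.

\section{Plays, Views and Backtracking Levels}\label{sec-plays}

Arenas, strategies and interactions are as in \cite{Aschieri}. Only pointers affect the length of an interaction, so we forget the names of the moves, as in \cite{Coquand,Cconf}. It is convenient to organize the views of a play into two trees (compare \cite{HHM}).

\begin{definition}[Plays, Ancestors, Visibility]
A \textbf{play} of \textbf{length} $l$ has moves $0,1,\dots,l$. Even moves belong to Opponent ($O$) and odd moves to Player ($P$). Each move $i\ge1$ points to a move $f(i)<i$ of the other player.
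\begin{itemize}
\item A move $i$ is \textbf{short} if $i=0$ or $f(i)=i-1$. A move $v$ is \textbf{inside the edge} of $i$ if $f(i)<v<i$.
\item For $2\le i\le l+1$, the \textbf{parent} of $i$ is $\pi(i)=f(i-1)$. We write $u\preceq w$, and call $u$ an \textbf{ancestor} of $w$, if $u=\pi^j(w)$ for some $j\ge0$. We write $u\prec w$ if moreover $u\ne w$. This arranges the moves of each player in a tree, with root $0$ or $1$.
\item The \textbf{view} at $w$ consists of the ancestors of $w$ and the moves immediately preceding them. The play is \textbf{visible} if every move points into its view, that is, if $f(i)+1\preceq i$ for all $i\ge1$.
\item The \textbf{height} $\hgt(w)$ is the number of ancestors of $w$. The \textbf{depth} of $0$ is $1$, and the depth of $i\ge1$ is one more than that of $f(i)$.
\end{itemize}
\end{definition}

The view at $w$ is the usual view of the player of $w$. It has $2\hgt(w)$ moves if that player is $P$, and $2\hgt(w)-1$ if it is $O$. In it, all moves of the other player are short.

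\begin{definition}[Backtracking Level \cite{BdL,Aschieri}]
A move $w$ \textbf{crosses} $v$ if $f(v)<f(w)<v<w$. By backward induction, a move $v\le t$ is \textbf{active at time} $t$ if no move $w\le t$ that is active at time $t$ crosses it. We write $v\lhd w$ if $w$ crosses $v$ and $v$ is active at time $w-1$.

A short move has \textbf{level} $0$. The level of any other move $w$ is $1$ plus the largest level of a move $v\lhd w$, or just $1$ if there is no such $v$. The level of a strategy is the largest level of a move in one of its views.
\end{definition}

We use one published result, the Preservation of Inactivation Chains \cite[Section 5]{Aschieri}. In a visible play, the $\lhd$-chains ending at a move are the same as in the view at that move. Hence \emph{the level of a move equals its level in its own view.}

\begin{definition}[Types]
A visible play has \textbf{type} $\theta=(a,c,d,n,p)$ if its $P$-moves have level at most $a$ and height at most $n$, its $O$-moves have level at most $c$ and height at most $p$, and all moves have depth at most $d$. We allow $a,c,d=\infty$. We call $n$ and $p$ the \textbf{sizes} of $P$ and $O$. The maximal length of a play of type $\theta$ is $L(\theta)$. The type $\theta\pm j$ is obtained by adding $\pm j$ to all five entries.
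\end{definition}

Consider visible strategies of levels at most $a$ and $c$, with views of at most $2n$ and $2p-1$ moves, in an arena of depth at most $d$. By the result just quoted, their interactions have type $\theta$. Conversely, take a play of type $\theta$ and label each move by its depth. This gives a play in the arena $1\vdash2\vdash\dots\vdash d$, and it is an interaction of the two strategies formed by its prefixes. So $L(\theta)$ is exactly the quantity we want. For strategies bounded by $k$ in the sense of \cite{Aschieri}, take $n=\lfloor k/2\rfloor$ and $p=\lceil k/2\rceil$.

Small size or depth restricts a player just as a small level does. The right parameters turn out to be the \textbf{effective levels}
$$\alpha=\min(a,n-1),\qquad \beta=\min(c,d-3,p-2),\qquad b=\min(\alpha,\beta).$$
If $b\le0$, one player makes only short moves. The play is then a single view with at most one further move, so we set this case aside.

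\section{The Extremal Trees}\label{sec-trees}

A \textbf{tree} is either a leaf $[\mu]$, carrying a \textbf{multiplicity} $\mu\ge1$, or a pair $\langle A,B\rangle$ of trees. Nodes are named by words over $\0$ (left) and $\1$ (right). They are listed in preorder: the root, then the left subtree, then the right subtree. A tree $B$ with $\lambda(B)$ leaves has $2\lambda(B)-1$ nodes. A \textbf{forest} is a finite sequence of trees.

\begin{definition}[Unfolding]
The \textbf{unfolding} of a forest is the tree defined as follows, where $R$ is any forest and $\varnothing$ is the empty one:
$$\begin{aligned}
\Phi(\varnothing)&=[1], & \Phi(\langle A,B\rangle\,R)&=\langle\Phi(A\,B\,R),\ \Phi(B\,R)\rangle,\\
\Phi([1]\,R)&=\langle\Phi(R),\ [1]\rangle,\quad & \Phi([\mu+1]\,R)&=\langle\Phi(R),\ \Phi([\mu]\,R)\rangle.
\end{aligned}$$
\end{definition}

The unfolding describes walks through the forest. Give one \textbf{slot} to each internal node and $\mu$ slots to each leaf $[\mu]$, and order the slots following the preorder. There are two partial operations on slots.
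\begin{itemize}
\item $\play$ goes to the first slot of the next node.
\item $\skp$ goes from an internal node to the first slot of its right child, and from a slot of a leaf to the next slot of the same leaf.
\end{itemize}
Read a word from the first slot, with $\0$ meaning $\play$ and $\1$ meaning $\skp$. The equations for $\Phi$ record what remains of the forest after each letter. Hence the internal nodes of the unfolding are the words that can be read in full, which we call \textbf{walks}. Its leaves are the words that fail exactly at their last letter. The slot immediately after a given one is reached by $\play$ or by $\skp$, so \emph{from any slot, some word leads to any later slot}.

\begin{definition}[The Trees $B_\theta$]
Let $\comb(A_1,\dots,A_r)=\langle A_1,\langle A_2,\dots\langle A_r,[1]\rangle\dots\rangle\rangle$, which is $[1]$ if $r=0$. For $q\ge1$, put
$$Q_q(0)=[1],\qquad Q_q(i+1)=\big\langle\comb(\underbrace{Q_q(i),\dots,Q_q(i)}_{q-1}),\ Q_q(i)\big\rangle,$$
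and put
$$C(i,j,e)=\begin{cases}[i+1]&\text{if $i=0$ or $e=0$},\\ \langle C(j,i-1,e-1),\ C(i-1,j,e)\rangle&\text{otherwise}.\end{cases}$$
If $b=1$, the tree $B_\theta$ is the \textbf{seed}
$$B_\theta=\begin{cases}Q_{p-1}(n-1)&\text{if }\alpha>\beta,\\
\comb\big(Q_{n-1}(p-2),Q_{n-2}(p-2),\dots,Q_1(p-2)\big)&\text{if }\alpha<\beta,\\
C(n-1,p-2,d-2)&\text{if }\alpha=\beta.\end{cases}$$
The other trees are given by
$$B_{\theta+1}=\Phi\big(B_\theta\,[p-1]\big).$$
\end{definition}

Passing from $\theta$ to $\theta+1$ raises both $\alpha$ and $\beta$ by one, so this defines $B_\theta$ whenever $b\ge1$.

For example, $\theta=(\infty,\infty,\infty,2,3)$ gives $B_\theta=\langle\langle[1],[1]\rangle,[1]\rangle$. The longest play has length $6$, and its moves point to $0,1,2,1,0,5$ in that order. The tree $B_{\theta+1}$ has $15$ leaves, so sizes $3$ and $4$ allow a play of length $30$.

\section{Ideas of the Proof}\label{sec-ideas}

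\subsection{Trimming Five Parameters at Once}

Coquand \cite{Coquand} erases what lies inside the edges of unanswered moves, which lowers the depth. Aschieri \cite{Aschieri} erases what lies inside the edges of one player's moves of maximal level, which lowers that level. Both also use the fact that repeated answers to a move occur in longer and longer views. We use the same tools, but we trim the moves of maximal level, depth or height, for both players simultaneously. At each time, a play of type $\theta+1$ then leaves behind a trimmed play of type $\theta$. In it, a player sometimes seems to waste height, because of erased attempts. Wasting a unit of height will correspond to $\skp$, and making a move to $\play$.

\subsection{Obstacles}

The \textbf{first obstacle} is that lowering the depth and the sizes requires deleting pairs of moves, and this can raise levels: a deleted move may have kept another one inactive. We therefore keep these pairs in the play as \emph{ghosts}. They count for levels, but not for length.

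The \textbf{second obstacle} is that a bound on the length of trimmed plays is too weak an induction hypothesis for an exact result. We carry a \emph{clock} instead. It places each situation on a slot of a forest, in such a way that an arbitrary play advances at least as fast as the extremal one.

The \textbf{third obstacle} is that every node of the tree must be played, with no moves to spare. For this, each leaf will point back to the node whose left subtree it closes. The next move is then a child of that node, exactly one unit higher.

\section{Uncrossed Edges and the Trimming Operation}\label{sec-trim}

In this section $s$ is a visible play of length $l$. The first two parts of the next lemma are variants of observations in \cite{Coquand}, and the third is in \cite{Aschieri}.

\begin{lemma}[Uncrossed Edges]\label{lem-cross}\leavevmode
\begin{enumerate}
\item Let $x+1\preceq w\le l+1$ and $x<v<w$. Then either $v\prec w$, or some move $y$ satisfies $x<f(y)<v\le y<w$ and $f(y)\prec w$.
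\item If $v\ge1$ and all proper descendants of $v$ in $s$ are short, then no move $w>v$ has $f(v)\le f(w)<v$. So $v$ is uncrossed, and it is the last move pointing to $f(v)$.
\item A move whose level is positive and maximal among the moves of its player is uncrossed.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, let $u$ be the last ancestor of $w$ with $u\le v$, and let $u'$ be the next ancestor. If $u\ne v$, take $y=u'-1$, which points to $u$.

Now suppose that $f(v)\le f(w)<v<w$ and that no move before $w$ crosses $v$. Apply 1 with $x=f(w)$. A move $y$ as in 1 would cross $v$, so $v\prec w$.

For 2, the first offending $w$ would therefore be short, which contradicts $f(w)<v<w$. For 3, the first move $w$ crossing $v$ would belong to the same player and satisfy $v\lhd w$. Its level would be larger.
\end{proof}

We need Aschieri's trimming for an arbitrary set of uncrossed moves.

\begin{definition}[Trimming]
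Let $X\subseteq\{1,\dots,l\}$ be a set of uncrossed moves. For a move $t$, the \textbf{trimmed play} $r_t$ consists of the moves $\le t$ that are not inside the edge of any $z\in X$ with $z\le t$. For $t\ge1$, put $t^-=f(t)$ if $t\in X$, and $t^-=t-1$ otherwise.
\end{definition}

Visibility gives $t^-+1\preceq t$.

\begin{proposition}[Properties of Trimming]\label{prop-trim}\leavevmode
\begin{enumerate}
\item $r_t$ is $r_{t^-}$ followed by $t$. Hence the initial segment of $r_t$ ending at $u$ is $r_u$.
\item With the pointers of $s$, $r_t$ is a visible play. Ancestors in $r_t$ are ancestors in $s$.
\item In $r_t$ the moves of $X$ are short, and no move has a larger level than in $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This is clear if $t\notin X$. If $t\in X$, every $z\in X$ inside the edge of $t$ has $f(z)\ge f(t)$, since $t$ does not cross $z$. So such a $z$ erases no move $\le f(t)$.

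2. Let $v\in r_t$, and suppose $f(v)$ were inside the edge of some $z\in X$ with $z\le t$. If $z<v$ then $v$ crosses $z$, and if $z>v$ then $v$ is inside the edge of $z$. Both are impossible, so $r_t$ is closed under $f$. It is alternating by 1. The parent of $u$ in $r_t$ is $f(u^-)=\pi(u^-+1)$, which is a proper ancestor of $u$ in $s$.

For visibility, we show by induction on $u$ that if $x,u\in r_t$ and $x+1\preceq u$, then the move after $x$ in $r_t$ is an ancestor of $u$ in $r_t$. This is clear if $x=u^-$. Otherwise $x<u^-$. Both $x+1$ and $u^-+1$ are ancestors of $u$, so $x+1\preceq f(u^-)$, and the induction hypothesis applies to $f(u^-)$. Now take $x=f(u)$.

3. The first claim follows from 1. Let $v\in r_u$, and let $w\le u$ be a move outside $r_u$ that crosses $v$. Then $w$ is inside the edge of some $z\in X$ with $z\le u$, and $v\le f(z)$. So $z$ crosses $w$. Since $z$ is uncrossed, $w$ is inactive at time $u$. By backward induction, a move of $r_u$ is therefore active at the end of $r_u$ if and only if it is active at time $u$ in $s$.

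If $w$ is not short in $r_t$, then $w\notin X$, $w^-=w-1$, and $w$ is not short in $s$. In that case $v\lhd w$ in $r_t$ implies $v\lhd w$ in $s$. The claim about levels follows by induction on $w$.
\end{proof}

\section{Upper Bounds on the Length of Interactions}\label{sec-upper}

In this section types satisfy $a,c\ge0$, $d\ge3$, $n\ge1$ and $p\ge2$. We first enlarge the class of plays so that it is closed under trimming. Weights will remember the heights that moves had before trimming.

\begin{definition}[Weighted Plays]
A \textbf{weighted play} is a visible play with a \textbf{weight} $H(i)\in\{1,2,\dots\}\cup\{\infty\}$ for each move, where $H(0)=1$. Moves of weight $\infty$ are called \textbf{idle}. We require:
\begin{itemize}
\item[(W1)] every move $i\ge2$ is idle or satisfies $H(i)>H(\pi(i))$;
\item[(W2)] idle moves are short;
\item[(W3)] the last move does not point to an idle move.
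\end{itemize}
If $z$ is idle, $(z-1,z)$ is a \textbf{ghost pair}. Moves in no ghost pair are \textbf{real}. A weighted play has \textbf{type} $\theta$ if its levels obey the bounds $a,c$, its finite weights obey the sizes $n,p$, and its real moves have depth at most $d$.
\end{definition}

Here are some immediate consequences. Descendants of idle moves are idle. Two consecutive idle moves would make all later moves idle, against (W3), so ghost pairs are disjoint.

A real move $t\ge1$ points to a real move. Indeed, if $f(t)$ were idle, then $t+1$ would exist and be idle. If $f(t)+1$ were idle, then so would be its descendant $t$.

Finally, the position after a ghost pair is a child of the first member of the pair. So, with the convention $H(f(0))=0$:
\begin{equation}\label{eq-next}
\text{if $y<u$ are consecutive real moves, then $y+1\preceq u$ and $H(u)>H(f(y))$.}
\end{equation}
Likewise $y+1\preceq l+1$ if $y$ is the last real move.

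\begin{definition}[States, Clocks, Charts]
Let $s$ be a weighted play of type $\theta$ whose last move $t$ is real. Let $N$ be the size of the player who moves next. A pair $(s,h)$ is a \textbf{state} if $H(f(t))<h\le N$, and an \textbf{extended state} if $H(f(t))<h\le N+1$. We say that $(s',h')$ \textbf{follows} $(s,h)$ if $s'$ consists of $s$, then zero or more ghost pairs, then a real move of weight $h$.

A \textbf{clock} for $\theta$ in a forest is a map $\psi$ from states to slots such that:
\begin{itemize}
\item[(K1)] if $(s,h)$ and $(s,h+1)$ are states, then $\skp(\psi(s,h))$ is defined and is at most $\psi(s,h+1)$;
\item[(K2)] if a state $S'$ follows $S$, then $\psi(S')$ is on a later node than $\psi(S)$.
\end{itemize}
A \textbf{chart} for $\theta$ in a tree is a map $\chi$ from extended states to slots such that:
\begin{itemize}
\item[(A1)] if $(s,h)$ is a state, then $\chi(s,h+1)$ lies in the right subtree of $\chi(s,h)$, or is the next slot of the same leaf;
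\item[(A2)] if an extended state $S'$ follows $S$, then $\chi(S)$ is an internal node and $\chi(S')$ lies in its left subtree.
\end{itemize}
\end{definition}

The induction alternates between the two notions. The first step is formal.

\begin{proposition}[From Clocks to Charts]\label{prop-chart}
If $\theta$ has a clock in a forest $R$, then it has a chart in $\Phi(R)$.
\end{proposition}

\begin{proof}
The initial state consists of the one-move play and $h=1$. Every other extended state $S=(s,h)$ has a predecessor $S_0$, which is a state. If $h-1>H(f(t))$, we take $S_0=(s,h-1)$ and put $x=\1$. Otherwise we take for $S_0$ the state that $S$ follows, which exists by \eqref{eq-next}, and put $x=\0$.

We define $\chi$ recursively so that, for every state $S$, $\chi(S)$ is a walk ending at $\psi(S)$. For the initial state choose any such walk. If $S$ is not a state, put $\chi(S)=\chi(S_0)\,x$, which is a node of $\Phi(R)$. If $S$ is a state, then by (K1) or (K2) the word $\chi(S_0)\,x$ is a walk ending no later than $\psi(S)$. Prolong it to a walk ending at $\psi(S)$. Properties (A1) and (A2) hold by construction.
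\end{proof}

The second step is the heart of the proof.

\begin{proposition}[From Charts to Clocks]\label{prop-clock}
If $\theta=(a,c,d,n,p)$ has a chart $\chi$ in a tree $B$, then $\theta+1$ has a clock in the forest $B\,[p]$.
\end{proposition}

\begin{proof}
Let $(s,h)$ be a state of type $\theta+1$, with last move $t$.

\emph{Step 1: trimming.} Call a move \textbf{spent} if it is idle, or its weight equals the size of its player in $\theta+1$, or it is real and has depth $d+1$.

All proper descendants of a spent move $v$ are idle. Only the third case needs an argument. A child of $v$ has the form $j+1$ with $f(j)=v$. The move $j$ has depth $d+2$, so it is not real. It is not idle either, since $(v,j)$ would then be a ghost pair. Hence $j+1$ is idle.

Let $X$ consist of the spent moves, the $P$-moves of level $a+1$ and the $O$-moves of level $c+1$. By Lemma~\ref{lem-cross}, these moves are uncrossed, and a spent move $z$ is the last move pointing to $f(z)$.

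Form $r_t$, and change the weights of its spent moves to $\infty$. Conditions (W1) and (W2) hold by Proposition~\ref{prop-trim}. Condition (W3) holds because $f(t)$ is not spent: it is real, its depth is less than that of $t$, and its weight is less than $h$. We claim that
\begin{equation}\label{eq-real}
\text{$y\in r_t$ is real in $r_t$ iff $y$ is not spent and no spent move $z\le t$ points to $y$.}
\end{equation}
If the move after $y$ in $r_t$ is spent, then it points to $y$. Conversely, let a spent move $z\le t$ point to $y$, and let $v$ be the move after $y$ in $r_t$. Either $v=y+1$ or $v$ points to $y$, so $v\le z$. Since $v$ is not inside the edge of $z$, we get $v=z$. This proves \eqref{eq-real}.

In particular, the real moves of $r_t$ are real in $s$ and have depth at most $d$. By Proposition~\ref{prop-trim}, $r_t$ is thus a weighted play of type $\theta$. Moreover, \eqref{eq-next} and the remark after it, applied to $r_t$, give the following in $s$:
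\begin{equation}\label{eq-anc}
\text{if $y$ is real in $r_t$ and $u$ is the next real move of $r_t$, or $t+1$ if there is none, then $y+1\preceq u$.}
\end{equation}

\emph{Step 2: the clock.} Suppose first that some spent move $z$ points to $0$; we call such a state \textbf{final}. By Lemma~\ref{lem-cross}.2, no move after $z$ points before $z$. By induction, every later $P$-move is a descendant of $z$, and hence idle. So every later $O$-move points to a spent move. Since $t$ is real and $f(t)$ is not spent, $z=t$. The same argument, applied to an extension of $s$, shows that no state follows a final state. In a final state $2\le h\le p+1$, and we let $\psi(s,h)$ be slot number $h-1$ of the leaf $[p]$.

If the state is not final, then $0$ is real in $r_t$. Let $y$ be the last real move of $r_t$, and put
$$\psi(s,h)=\chi(r_y,h).$$
By \eqref{eq-anc}, the same player moves after $y$ and after $t$, and $H(f(y))\le H(f(t))<h$. So $(r_y,h)$ is an extended state of type $\theta$. If $(s,h+1)$ is a state of type $\theta+1$, then $(r_y,h)$ is a state of type $\theta$, and (A1) gives (K1). For final states (K1) is clear.

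\emph{Step 3: the clock advances.} Let the state $(s',h')$ follow $(s,h)$, and let $t'$ be the last move of $s'$. The spent moves and the set $X$ of $s'$ agree up to $t$ with those of $s$, so we work in $s'$. The state $(s,h)$ is not final. If $(s',h')$ is final then (K2) is clear, so assume it is not.

Let $y_0<\dots<y_m$ be the real moves of $r_t$. By \eqref{eq-real}, a move $\le t$ that is real in $r_{t'}$ is real in $r_t$. By Proposition~\ref{prop-trim}.1, the real moves of $r_{t'}$ are therefore $y_0,\dots,y_i$ for some $i\le m$, possibly followed by $t'$. Put
$$(u,g)=\begin{cases}(t',h)&\text{if $t'$ is real in $r_{t'}$},\\ (t'+1,h')&\text{otherwise}.\end{cases}$$
In the first case $\psi(s',h')$ lies in the left subtree of $\chi(r_{y_i},g)$, by (A2). In the second case it equals $\chi(r_{y_i},g)$. In both cases $y_i+1\preceq u$, by \eqref{eq-anc}.

Suppose $i=m$. Then $u$, $y_m+1$, $t+1$ and $t'$ have the same parity, so $u=t'$. Thus $\psi(s',h')$ lies in the left subtree of $\chi(r_{y_m},h)=\psi(s,h)$, as required.

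Suppose $i<m$, and put $v=y_{i+1}$. We claim that $v\prec u$. If not, Lemma~\ref{lem-cross}.1 gives a move $y$ with $y_i<f(y)<v\le y$ and $f(y)\prec u$. The positions $f(y)$, $u$ and $v$ have the same parity, so $y>v$. There are two cases.
\begin{itemize}
\item $f(y)\notin r_t$. Then $f(y)$ is inside the edge of some $z\in X$ with $z\le t$. Since $v\in r_t$, we have $z\le v$. So $y$ crosses $z$, which is impossible.
\item $f(y)\in r_t$. By parity, $f(y)$ is the first member of a ghost pair of $r_t$ between $y_i$ and $v$. The second member is a spent move $z<v$ pointing to $f(y)$. But $z$ is the last move pointing there, which is again a contradiction.
\end{itemize}
So $v\prec u$, and hence $g>H(f(u-1))\ge H(v)$. By (A2), $\chi(r_{y_i},H(v))$ is an internal node, and $\psi(s,h)$ lies in its left subtree. By (A1), $\chi(r_{y_i},g)$ lies in its right subtree, and so does $\psi(s',h')$. This proves (K2).
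\end{proof}

The induction starts one step below the seeds, where one of the players cannot backtrack.

\begin{proposition}[Charts in the Seeds]\label{prop-seed}
If $\theta=(a,c,d,n,p)$ has $b=1$, then $\theta-1$ has a chart in $B_\theta$.
\end{proposition}

\begin{proof}
Let $(s,h)$ be an extended state of type $\theta-1$, with real moves $0=y_0<\dots<y_m$. Put $h_i=H(y_i)$ and $h_{m+1}=h$. Odd indices belong to $P$, and $h_{i+1}>H(f(y_i))$ by \eqref{eq-next}.

\emph{If $\alpha=1$, then $f(y_i)=y_{i-1}$ for odd $i$.} If $a=1$, then $y_i$ is short and points to a real move. If $n=2$, all real $P$-moves have weight $1$, so $y_1$ is the only one.

\emph{If $\beta=1$, then $f(y_i)=y_{i-1}$ for even $i\ge2$.} For $c=1$ argue as before. If $d=4$, then $y_{i-1}$ has depth at most $3$. If $p=3$, then $H(f(y_{i-1}))<h_i\le2$. Either way $f(y_{i-1})=0$. So the ancestor $y_{i-1}+1$ of $y_i$ is a child of $0$, and visibility gives $f(y_i)\ge y_{i-1}$. Since $f(y_i)$ is real, equality holds.

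Put $g_1=1$, and for $i\ge2$ put
$$g_i=\begin{cases}2&\text{if $\alpha>\beta$ and $i$ is even},\\ h_1+1&\text{if $\alpha<\beta$ and $i$ is odd},\\ h_{i-2}+1&\text{otherwise}.\end{cases}$$
Then $h_i\ge g_i$. The first line is clear and the third follows from the two claims above. The second follows by induction on $i$, because $f(y_{i-1})$ is a real $P$-move. Define
\begin{equation}\label{eq-word}
\chi(s,h)=\1^{h_1-g_1}\,\0\,\1^{h_2-g_2}\,\0\cdots\0\,\1^{h_{m+1}-g_{m+1}}.
\end{equation}
By induction on $i$, the subtree of $B_\theta$ at the end of the $i$-th block of $\1$'s is as follows.
\begin{itemize}
\item $\alpha>\beta$. For odd $i$ it is $Q_{p-1}(n-h_i)$. For even $i$ it is the comb of $p-h_i$ copies of $Q_{p-1}(n-h_{i-1}-1)$.
\item $\alpha<\beta$. For $i=1$ it is $\comb(Q_{n-h_1}(p-2),\dots,Q_1(p-2))$. For even $i$ it is $Q_{n-h_1}(p-h_i)$. For odd $i\ge3$ it is the comb of $n-h_i$ copies of $Q_{n-h_1}(p-h_{i-1}-1)$.
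\item $\alpha=\beta$ and $i<d-1$. For odd $i$ it is $C(n-h_i,\,p-h_{i-1}-1,\,d-1-i)$. For even $i$ it is $C(p-h_i,\,n-h_{i-1}-1,\,d-1-i)$.
\end{itemize}
Each of these is internal as long as $h_i$ is less than the corresponding size $N$ in $\theta$.

If $\alpha=\beta$, then $y_m$ has depth $m+1\le d-1$, so the only case left is $i=m+1=d-1$. There the last block starts at a leaf $[N-g_i+1]$, and we let its $\1$'s count off the slots of that leaf.

So \eqref{eq-word} always names a slot, and (A1) and (A2) are read off from its form.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm-upper}
If $b\ge1$, then $L(\theta)\le2\lambda(B_\theta)$.
\end{theorem}

\begin{proof}
We show by induction on $b$ that $\theta-1$ has a chart in $B_\theta$ and that $\theta$ has a clock in $B_\theta\,[p-1]$. For $b=1$ the chart is given by Proposition~\ref{prop-seed}. Proposition~\ref{prop-clock} turns the chart into the clock. Proposition~\ref{prop-chart} then gives a chart for $\theta$ in $\Phi(B_\theta\,[p-1])=B_{\theta+1}$.

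A play of type $\theta$ and length $l$ is a weighted play with $H=\hgt$. For $1\le t\le l$, its prefix ending at $t-1$ and the number $\hgt(t)$ form a state, and each of these states follows the previous one. By (K2) they lie on $l$ distinct nodes of $B_\theta\,[p-1]$. This forest has $2\lambda(B_\theta)$ nodes.
\end{proof}

\section{The Longest Interactions}\label{sec-lower}

We now turn the nodes of $B_\theta\,[p-1]$ into the moves of a play. Write $*$ for the initial move. The \textbf{left ancestors} of a node $w$ are the nodes $u$ such that $u\0$ is a prefix of $w$, together with $*$. We treat $*$ as the farthest one, and let $*\0$ denote the root of the tree.

\begin{definition}[Realization]
A \textbf{realization} of $\theta$ is a visible play of type $\theta$ whose moves are $*$, the nodes of $B_\theta$ in preorder, and a last short move identified with $[p-1]$, such that:
\begin{itemize}
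\item[(R1)] every node of $B_\theta$ points to one of its left ancestors, and every leaf to the nearest one;
\item[(R2)] every leaf $[\mu]$ has height at most $N-\mu+1$, where $N$ is the size of its player.
\end{itemize}
\end{definition}

Consider any pointers satisfying (R1). The move before $u\0$ is $u$. The move before $u\1$ is the last leaf of the left subtree of $u$, which points to $u$. Hence
\begin{equation}\label{eq-par}
\pi(u\0)=f(u),\qquad \pi(u\1)=u.
\end{equation}
So the parent of a node is a proper prefix of it or $*$, and is never a leaf. Visibility at $w$ means $f(w)\0\preceq w$; by induction, it also forces pointers to alternate between the players. A pointer to the nearest left ancestor $u$ is always visible, since $w=u\0\1^j$. Finally, the last leaf of $B_\theta$ points to $*$. So the last move has height $2$, depth $3$ and level $0$, and it satisfies (R2).

\begin{proposition}[Realization of the Seeds]\label{prop-real0}
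If $b=1$, then $\theta$ has a realization.
\end{proposition}

\begin{proof}
Nodes with an even number of $\0$'s will be $P$-moves. Let every node point to its nearest left ancestor, with two exceptions.
\begin{itemize}
\item If $\alpha>\beta$, internal $P$-nodes point to $*$.
\item If $\alpha<\beta$, internal $O$-nodes point to their left ancestor $x$ on the top comb.
\end{itemize}
The first kind of pointer is visible because the root is an ancestor of every $P$-node. The second is visible because, by \eqref{eq-par}, $x\0$ is an ancestor of every $O$-node in the left subtree of $x$.

Write a node in the form \eqref{eq-word}, with $i$ blocks. By \eqref{eq-par} and the definition of $g_i$, its height is $h_i$. The list of subtrees in Proposition~\ref{prop-seed} then gives the bounds on heights and (R2). It remains to check levels and depth.

If $\alpha=\beta$, any two edges are nested or do not overlap, so all levels are at most $1$. A node with $j$ letters $\0$ has depth $j+2\le d$.

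If $\alpha>\beta$, then $a\ge2$ and $d\ge4$. In the view at an $O$-node, all $O$-moves after $*$ point to the same move, so levels of $O$ are at most $1$. In the view at a $P$-node, all $P$-moves except possibly the last point to $*$, so levels of $P$ are at most $2$. Depths are at most $4$.

If $\alpha<\beta$, then $c\ge2$ and $d\ge5$. In the view at a $P$-node, the $P$-moves are nodes of the top comb pointing to $*$, possibly followed by nodes pointing to the $O$-move that comes right after them. There is no crossing, so levels of $P$ are at most $1$. In the view at an $O$-node, all $O$-moves after $*$ except possibly the last point to $x$, so levels of $O$ are at most $2$. Depths are at most $5$.
\end{proof}

Unfolding copies the old views and adds one move at their ends. This is why it costs one unit of each parameter.

\begin{proposition}[Realization of the Unfolding]\label{prop-real1}
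If $b\ge1$ and $\theta$ has a realization, then so does $\theta+1$.
\end{proposition}

\begin{proof}
The internal nodes of $B_{\theta+1}$ are the walks $w$ in $B_\theta\,[p-1]$. Let $\overline w$ be the node on which $w$ ends, seen as a move of the given realization, and let $\overline *=*$.

A walk can enter the left subtree of a node only by applying $\play$ at that node. It can reach $[p-1]$ only by applying $\play$ at the last leaf of $B_\theta$. So by (R1), $w$ has a unique left ancestor $u$ with $\overline u=f(\overline w)$. Let $w$ point to $u$; then $w$ and $\overline w$ have the same depth. Let the leaves of $B_{\theta+1}$ point to their nearest left ancestors. Now (R1) and \eqref{eq-par} hold.

Call a walk \textbf{primary} if it ends on the first slot of its node, and call $*$ primary too. If $w$ is a nonempty primary walk, we claim that $\pi(w)$ is primary and $\overline{\pi(w)}=\pi(\overline w)$.
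\begin{itemize}
\item If $w=u\1$, then $\overline u$ is internal with right child $\overline w$, and \eqref{eq-par} applies to both plays.
\item If $w=u\0$, then $\overline w$ is the move after $\overline u$, so $\pi(\overline w)=f(\overline u)=\overline{f(u)}=\overline{\pi(w)}$. This move is $*$ or an internal node, so $\pi(w)$ is primary.
\end{itemize}
Thus the ancestors of a primary walk $w$ correspond bijectively to those of $\overline w$. One of them, say $v$, corresponds to the move after $f(\overline w)$. Both $v$ and $f(w)\0$ are prefixes of $w$ ending on the first slot of that move, so they coincide. Hence the pointer of $w$ is visible, and the view at $w$ is isomorphic to the view at $\overline w$. In particular $w$ has the height and the level of $\overline w$.

Any other walk $w$ ends on slot $j\ge2$ of a leaf. Then $w=u\1$, where $u$ ends on slot $j-1$. The parent of $w$ is $u$, and the two have the same pointer. So this pointer is visible, and $\hgt(w)=\hgt(\overline w)+j-1$, which is within the size by (R2). In the view at $w$, every move crossed by $w$ is crossed by $u$, and $u$ is active just before $w$. So $w$ has level $1\le\min(a,c)$.

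We have shown that all internal nodes obey the bounds of $\theta$. A leaf has a visible pointer. Its proper ancestors, and the move it points to, are internal nodes or $*$. So its height, depth and level exceed the bounds of $\theta$ by at most one. All leaves of $B_{\theta+1}$ have multiplicity $1$, so (R2) holds.
\end{proof}

A realization has length $2\lambda(B_\theta)$. Together with Theorem~\ref{thm-upper}, the last two propositions give our main result.

\begin{theorem}[Exact-Length Theorem]\label{thm-main}
For every type $\theta$ with $b\ge1$,
$$L(\theta)=2\lambda(B_\theta).$$
\end{theorem}

\section{Measuring the Tower}\label{sec-tower}

Let $S=B_{\theta-(b-1)}$ be the seed from which $B_\theta$ grows, and let $F=\lambda(S)$. By induction,
$$\lambda(Q_q(i))=\sum_{j=0}^iq^j,\qquad \lambda(C(i,j,e))=\sum_{r=0}^e\binom i{\lceil r/2\rceil}\binom j{\lfloor r/2\rfloor}.$$
With $0^0=1$, this gives
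\begin{equation}\label{eq-F}
F=\begin{cases}
\displaystyle\sum_{j=0}^{n-b}(p-b)^j&\text{if }\alpha>\beta,\\[3ex]
\displaystyle\sum_{q=0}^{n-b}\ \sum_{j=0}^{p-b-1}q^j&\text{if }\alpha<\beta,\\[3ex]
\displaystyle\sum_{r=0}^{d-b-1}\binom{n-b}{\lceil r/2\rceil}\binom{p-b-1}{\lfloor r/2\rfloor}&\text{if }\alpha=\beta.
\end{cases}
\end{equation}
For $d=\infty$ the last sum is $\binom{n+p-2b}{n-b}$, by Vandermonde's identity. In all cases $F\ge p-b+1\ge3$.

To estimate the effect of unfolding, define
$$\Pi([\mu])=\mu,\qquad \Pi(\langle A,B\rangle)=(\Pi(A)+1)\,\Pi(B).$$
This is the number of ways to walk through a tree and leave it by $\play$ at its last leaf. Put $G=\log\Pi(S)$.

\begin{theorem}[Sharp Min-Backtracking Theorem]\label{thm-tower}
If $b=1$, then $L(\theta)=2F$. If $b\ge2$, then
$$2_{b-1}^{\,G}\ \le\ L(\theta)\ \le\ 2_{b-1}^{\,G+2\log F+3}.$$
If $\alpha\ne\beta$ or $d=\infty$, then $F/4\le G\le F$, and so for all $b\ge1$
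$$2_{b-1}^{\,F/4}\ \le\ L(\theta)\ \le\ 2_{b-1}^{\,4F}.$$
\end{theorem}

\begin{proof}
The case $b=1$ is Theorem~\ref{thm-main}. Let $\nu(B)$ be the number of leaves of $B$ that are left children, and let $M(B)$ be the product of the multiplicities. By induction on $B$,
\begin{equation}\label{eq-Pi}
\max\big(2^{\nu(B)},M(B)\big)\le\Pi(B)\le2^{\lambda(B)}M(B).
\end{equation}

Let $S=B_1,B_2,\dots,B_b=B_\theta$ be the successive trees, so that $B_{j+1}=\Phi(B_j\,[\mu_j])$ with $\mu_j=p-b+j-1$. Write $\lambda_j=\lambda(B_j)$. The left leaves of $B_{j+1}$ are the words that leave the forest by $\play$, so $\nu(B_{j+1})=\mu_j\Pi(B_j)$. By \eqref{eq-Pi}, $\Pi(B_{j+1})\ge2^{\Pi(B_j)}$. Hence $L(\theta)\ge\Pi(B_{b-1})\ge2_{b-1}^G$.

The right leaves of $B_{j+1}$ are the words that fail on a $\skp$ at one of the $\lambda_j+1$ leaves of the forest. For a fixed leaf, change the last letter to $\0$ and append $\0$'s until the forest is left. This maps these words injectively to left leaves. We also have $\mu_j\le\lambda_j$, since $\mu_1\le F$ and $\lambda_{j+1}\ge2\mu_j$. Therefore
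$$\lambda_{j+1}\le(\lambda_j+2)\,\mu_j\,\Pi(B_j)\le2\lambda_j^2\,\Pi(B_j).$$
For $j=1$ this gives $4\lambda_2\le2^{G+2\log F+3}$. For $j\ge2$ we have $M(B_j)=1$, so $4\lambda_{j+1}\le8\lambda_j^22^{\lambda_j}\le2^{4\lambda_j}$. The upper bound follows.

If $\alpha\ne\beta$ or $d=\infty$, then $M(S)=1$, so $\nu(S)\le G\le F$ by \eqref{eq-Pi}. It remains to show that $F\le4\nu(S)$.

For $q\ge2$ and $i\ge1$ we have $\nu(Q_q(i))=(q-1)q^{i-1}$ and $\lambda(Q_q(i))\le q^{i+1}/(q-1)\le4\nu(Q_q(i))$. Also $\lambda(Q_1(i))+1=i+2\le4i=4\nu(Q_1(i))$. This settles both seeds with $\alpha\ne\beta$.

For $\alpha=\beta$, form a rooted tree whose $F$ vertices are $*$ and the internal nodes of $S$, each node being attached to its nearest left ancestor. Exactly $\nu(S)$ vertices are childless, so fewer than $\nu(S)$ have two or more children. If a vertex has exactly one child, the left subtree of that child has the form $C(j,0,e)$, so all its grandchildren are childless. Such a vertex is therefore the parent or the grandparent of a childless vertex, and there are at most $2\nu(S)$ of them. Hence $F\le4\nu(S)$.

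Finally, $F+2\log F+3\le4F$ because $F\ge3$.
\end{proof}

Under the hypothesis of the last part, $L(\theta)=2_b^x$ with $|x-\log F|\le2$, uniformly in all five parameters. We can now justify the table in the Introduction.

\begin{corollary}[Strategies Bounded by $k$]\label{cor-k}
Fix levels $a,c$ with $b=\min(a,c)\ge1$. Let $L$ be the length of the longest interaction between strategies of at most these levels that are bounded by $k$, and let $k\to\infty$.
\begin{enumerate}
\item If $a\ne c$, then $L=2_b^{\frac k2\log\frac k2+O(\log k)}$.
\item If $a=c$, then $L=2_b^{k-\frac12\log k+O(1)}$.
\item If $a=c$ and the arena has depth at most a fixed $d\ge b+3$, then $L=\Theta(k^{d-2})$ for $b=1$, and $L=2_{b-1}^{\Theta(k^{d-b-1}\log k)}$ for $b\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $n=\lfloor k/2\rfloor$ and $p=\lceil k/2\rceil$. For large $k$ we have $\min(\alpha,\beta)=b$, and $\alpha=\beta$ exactly when $a=c$. In case 1, \eqref{eq-F} gives $\log F=\frac k2\log\frac k2+O(\log k)$. In case 2, $F=\binom{k-2b}{\lfloor k/2\rfloor-b}=\Theta(2^k/\sqrt k)$. Both claims follow from Theorem~\ref{thm-tower}.

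In case 3, $F=\Theta(k^{d-b-1})$, and $G\le F\log2k$ by \eqref{eq-Pi}. Consider the leaves of the seed that have $d-b-1$ letters $\0$ and all of whose $h_i$ in \eqref{eq-word} are at most $k/4$. There are $\Theta(k^{d-b-1})$ of them, each of multiplicity at least $k/5$. So $G\ge\log M(S)=\Omega(F\log k)$, and Theorem~\ref{thm-tower} applies again.
\end{proof}

Clairambault's conjecture is stated for his \emph{skeletons}, which are finite trees with natural numbers on nodes and edges. A skeleton $m[\{d_1\}a_1,\dots,\{d_q\}a_q]$ with $m>0$ reduces as follows. Choose $i$ with $d_i>0$, and attach $(m-1)[\{d_1\}a_1,\dots,\{d_q\}a_q]$ to the root of $a_i$ by an edge labelled $d_i-1$. The length of the longest reduction from a skeleton is denoted by $\mathcal N$.

\begin{corollary}[Clairambault's Conjecture]
We have $\mathcal N(n[\{\delta\}p])=L(\infty,\infty,\delta+1,n,p+1)$, so Theorem~\ref{thm-main} computes this number for all $\delta\ge3$ and $n,p\ge2$. In particular, for $n\ge1$ and $p\ge2$,
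$$\mathcal N(n[\{3\}p])=2\,\frac{p^n-1}{p-1}.$$
\end{corollary}

\begin{proof}
The correspondence between reductions and plays is Clairambault's \cite{Cconf}; we recall it. By induction on $t$, the skeleton from which move $t$ is played has root label $N-\hgt(t)+1$, where $N$ is the size of its player. It has one subtree for each move $x$ that $t$ may point to, attached with label $\delta+1$ minus the depth of $x$. This subtree is $p$ for $x=0$. Otherwise it is the skeleton from which $x$ was played, with its root label decreased by one. A reduction step is exactly a choice of $f(t)$ within the bounds on height and depth.

For $\delta=3$ and $n\ge2$ we have $b=1$, and \eqref{eq-F} gives $F=1+p+\dots+p^{n-1}$. (For $n=2$ use the third line of \eqref{eq-F}.) For $n=1$ the longest play has length $2$.
\end{proof}

\noindent\textbf{Concluding remarks.} Theorem~\ref{thm-main} also covers strategies bounded by $k$ with no restriction on levels or depth. Then $b=\lceil k/2\rceil-2$ and $F\in\{3,7\}$, so the longest interaction is a tower of twos of height $k/2+O(1)$. For $k=5,\dots,9$ the exact lengths are $6$, $14$, $30$, $170$ and $3474$.

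For $b\ge2$ the exact value is given by a recursion, and Theorem~\ref{thm-tower} is only a closed-form estimate of it. Our upper bounds apply to all visible strategies, and hence to those that interpret proofs and $\lambda$-terms. The matching lower bounds are for visible strategies. We do not claim that they are attained by the interpretations of terms of the same size.

\end{document}
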